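\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathrm R}
\newcommand{\ot}{\otimes}
\newcommand{\pot}{\mathbin{\widehat\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
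\allowdisplaybreaks

\title[The $q$-Gaussian Matrix Model]{Chord Diagrams and Fluctuations\\ of the $q$-Gaussian Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a central limit theorem, with a covariance in closed form, for the interacting multi-matrix model whose large $N$ limit is a family of mixed $q$-Gaussians. For non-negative parameters it holds all the way to the threshold at which the variance diverges. The case of two matrices gives the cylinder amplitude conjectured by Jafferis, Kolchmeyer, Mukhametzhanov, and Sonner.
\end{abstract}

\maketitle

\section{Introduction}

Mixed $q$-Gaussians were constructed by Bo\.zejko and Speicher \cite{bs}. They depend on a real symmetric $d\times d$ matrix $(q_{ij})$, and their joint distribution $\tau$ is a sum over chord diagrams. To compute $\tau(x_{i_1}\cdots x_{i_n})$ one colours $n$ points of a circle by $i_1,\dots,i_n$, pairs points of equal colour in all possible ways, and gives the weight $q_{ij}$ to each crossing of an $i$-chord with a $j$-chord. The same sums describe the double-scaled SYK model with matter \cite{bint}.

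The distribution $\tau$ satisfies the Schwinger--Dyson equation of a potential $V$, which is a power series in non-commuting variables. For small parameters this is due to Dabrowski \cite{d}, Guionnet and Shlyakhtenko \cite{gs}, and Nelson and Zeng \cite{nz}. Miyagawa and Speicher \cite{mis} removed the smallness assumption; see also Kumar \cite{ku} and Yang \cite{y} for the mixed case. So $\tau$ is a saddle point of the matrix integral with density $\exp(-N\Tr V)$. This does not tell us whether the integral concentrates at the saddle, nor how it fluctuates there.

For one matrix with a connected spectrum the fluctuations are diagonalized by Chebyshev polynomials, whatever the potential (Johansson \cite{j}). For independent Gaussian matrices they were determined by Cabanal-Duvillard \cite{cd}; see also Mingo and Speicher \cite{ms}. When several matrices interact the answer depends on the potential. General results, such as the perturbative theorem of Guionnet and Maurel-Segala \cite{gm}, express the covariance through the inverse of an operator on an infinite dimensional space.

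Jafferis, Kolchmeyer, Mukhametzhanov, and Sonner \cite{jkms} proposed the model with $d=2$ as a regularization of Jackiw--Teitelboim gravity with matter. The first matrix is the Hamiltonian, the second is the matter field, $q_{11}=q$, and $q_{12}=q^\Delta$. After summing the first few classes of 't~Hooft diagrams they conjectured that the matter multiplies the universal variance of the $b$-th Chebyshev mode of the Hamiltonian by
\begin{equation}\label{conj}
\frac{1-q^b}{1-q^b-q^{\Delta b}},
\end{equation}
whatever the value of $q_{22}$. See \cite{jkms}, \S1 and \S9.4; in their scaling limit our $q^b$ is written $e^{-b}$. They attributed the pole to an instability of the saddle, and left the non-perturbative treatment of the model open. Cylinder amplitudes for Gaussian matter, where $q_{22}=0$, were studied further by Okuyama \cite{o} and Beccaria \cite{be}. For one matrix, Budd \cite{bu} has explained the chord diagrams of the disc in terms of planar maps.

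We shall find the covariance of arbitrary traces for any number of matrices.

\medskip\noindent{\bf Theorem}\ {\it
Suppose that $\sum_j|q_{ij}|<1$ for every $i$, and let $X_1,\dots,X_d$ be Hermitian $N\times N$ matrices with density proportional to $\exp(-N\Tr V)$ on a sufficiently small fixed neighbourhood of the saddle. Then they converge strongly to the mixed $q$-Gaussians, and traces of polynomials in them are asymptotically Gaussian. There are polynomials $\Gamma_w$, indexed by cyclic words, whose traces are asymptotically independent for words of different lengths. For words of length $b$ their covariance is given by the finite product \textup{(\ref{G})} below. In particular \textup{(\ref{conj})} holds.}

\medskip
The precise statement is Theorem \ref{mt}. The limiting variance of $\Tr X_i$ is $(1-\sum_jq_{ij})^{-1}$. Hence for $q_{ij}\ge0$, which is the case in \cite{jkms}, the theorem covers the whole range in which our formula can be a covariance. We make no claim about the integral outside the stated range. The identity (\ref{conj}) for the formal sum of 't~Hooft diagrams needs no restriction, see Remark \ref{formal}. Strongly convergent models for $q$-Gaussians of a different kind have been constructed by Caspers and Chen \cite{cc}.

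Let us describe the proof. For $q_{ij}=0$ one can diagonalize the covariance by cutting annular diagrams in half, counting the halves according to their open chords, and inverting the resulting triangular matrix; see Kusalik, Mingo, and Speicher \cite{kms}. When crossings are allowed, chords may wind around the annulus, and there are infinitely many half-diagrams. We sum them by means of two traces $T_+$ and $T_-$ on an algebra of operators on words. Inverting $T_+$ gives the polynomials, for example
\[
\Gamma_1=x_1,\qquad \Gamma_{12}=x_1x_2,\qquad
\Gamma_{122}=x_1x_2^2-\frac{1+q_{12}}{1-q_{12}q_{22}}\,x_1 .
\]
The trace $T_-$ also counts closed chords running around the annulus, and these produce the denominator in (\ref{conj}). Gluing two halves amounts to taking the trace of a commutator. In Section \ref{sloop} we use this to solve the loop equation exactly.

We must then show that this solution is the covariance of the matrices, and we have neither convexity nor a small parameter. In Section \ref{stransport} we construct a change of variables which turns the model into a Gaussian one, reweighted by the exponential of a quadratic form in the fluctuations. Section \ref{sgauss} contains the Gaussian estimates. In Section \ref{sproof} the exact solution shows that the reweighting remains integrable as the parameters grow from $0$ to $(q_{ij})$. We deduce (\ref{conj}) in Section \ref{stwo}.

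\section{Notation}\label{snot}

Throughout the paper $(q_{ij})$ is real and symmetric, and
\[
\rho=\max_i\sum_j|q_{ij}|<1 .
\]
The letter $C$ denotes constants which may change from line to line. For words $u,v$ in the letters $1,\dots,d$ we put $q(u,v)=\prod_{k,m}q_{u_kv_m}$. We write $|u|$ for the length of $u$, $\bar u$ for its reversal, and $\rot u$ for the word obtained by moving the first letter to the end.

Let $\PP=\mathbb C\la x_1,\dots,x_d\ra$, with monomials $x_u$. The map $x_u\mapsto x_{\bar u}$ has a linear extension $P\mapsto\bar P$ and an antilinear extension $P\mapsto P^*$. For a monomial $P$ we put
\[
\partial_iP=\sum_{P=P'x_iP''}P'\ot P'',\qquad
\D_iP=\sum_{P=P'x_iP''}P''P' .
\]
We extend these maps linearly and keep the notation $\sum P'\ot P''$. For $d$-tuples we write $f\cdot g=\sum f_ig_i$ and $\partial\cdot f=\sum\partial_if_i$. On tensors we use the operations
\[
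(a\ot b)(a'\ot b')=aa'\ot b'b,\quad (a\ot b)^*=a^*\ot b^*,\quad (a\ot b)\#c=acb .
\]
The projective tensor product is denoted by $\pot$. A series $\sum c_ux_u$ is \emph{entire} if $\sum|c_u|R^{|u|}<\infty$ for all $R$. These norms define the topology on entire series, and likewise on entire tensors.

Let $\FF=\bigoplus\FF_n$ be the vector space with basis the words, graded by length, and let $\Omega$ be the empty word. Define linear operators by
\[
l_iu=iu,\qquad a_iu=\sum_{u=u'iu''}q(i,u')\,u'u'',\qquad
\Xi_iu=q(i,u)\,u,\qquad Ju=\bar u .
\]
There is a unique Hermitian form on $\FF$, antilinear in the first variable, for which $\la\Omega,\Omega\ra=1$ and $a_i=l_i^*$. Two words are orthogonal unless one is a rearrangement of the other. Let $P_n$ be the Gram matrix of the words of length $n$, and let $X_i=l_i+a_i$. The map $P\mapsto P(X)\Omega$ is unitriangular, and we use it to identify $\PP$ with $\FF$. The polynomial corresponding to $y\in\FF$ is the Wick product $W(y)$.

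We use the following known facts. They hold whenever $\max|q_{ij}|\le\rho<1$, with constants depending only on $\rho$.

\begin{itemize}
\item[(F1)] The form is positive definite and the $X_i$ are bounded. The state $\tau=\la\Omega,\cdot\,\Omega\ra$ is a faithful trace on $\A=C^*(1,X_1,\dots,X_d)$, and its moments are the sums over chord diagrams described above \cite{bs}.
\item[(F2)] $C^{-n}\le P_n\le C^n$ \cite{bo1}.
\item[(F3)] $\|W(y)(X)\|\le C(n+1)\|y\|$ for $y\in\FF_n$ \cite{bo2,k}.
\item[(F4)] For $0\le r<1$, the map $W(y)\mapsto r^nW(y)$, $y\in\FF_n$, extends to a contraction of $\A$ \cite{lp}.
\end{itemize}

A computation on words gives
\begin{equation}\label{comm}
[a_i,JX_jJ]=\delta_{ij}\Xi_i=-[l_i,JX_jJ].
\end{equation}
It follows that right multiplication by $Q\in\PP$ is the bounded operator $Q^\R=J\bar Q(X)J$. The operator $\Xi_i$ is self-adjoint, with trace norm at most $(1-\rho)^{-1}$.

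The $a_i$ are bounded for the $\ell^1$ norm of the coefficients, and we have $W(iu)=x_iW(u)-W(a_iu)$. So in degree at most $n$ the change of basis between monomials and Wick products has $\ell^1$ norm at most $C^n$ in both directions. Entire series are therefore the same as Wick series whose coefficients decay faster than any exponential. In particular an entire series is determined by its value at $X$.

\begin{lemma}\label{separate}
The functionals $\tau(Q_1\cdot)\ot\cdots\ot\tau(Q_m\cdot)$, with $Q_j\in\PP$, separate the points of $\A^{\pot m}$.
\end{lemma}

\begin{proof}
By (F3) the projection $\Pi_n$ of $\A$ onto $W(\FF_n)$ has norm at most $C(n+1)$. So the contraction in (F4) is the norm convergent sum $\sum r^n\Pi_n$. Its $m$-th tensor power kills every element annihilated by the given functionals, and converges pointwise to the identity as $r\to1$.
\end{proof}

\section{The Potential}

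The existence of $V$ is essentially contained in \cite{mis,ku,y}, and the next lemma is a form of the formula of Miyagawa and Speicher. We give a proof because we need a second consequence of it, Proposition \ref{potential}\,(b).

Fix $i$ and $s\in[0,1]$, and adjoin a letter $z$ with $q_{zj}=sq_{ij}$ and $q_{zz}=0$. The map $a\ot b\mapsto a(X)X_zb(X)\Omega$ identifies $\PP\ot\PP$ with the span of the words $uzv$, where $u$ and $v$ do not contain $z$. This change of basis and its inverse again have $\ell^1$ norm at most $C^n$ in degree at most $n$.

\begin{lemma}\label{beta}
Under this identification $(\tau\ot\tau)(uzv)=\epsilon(u)\la u,v\ra$, where
\[
\epsilon(u)=(-1)^{|u|}\,q(z,u)\prod_{k<m}q_{u_ku_m}.
\]
\end{lemma}

\begin{proof}
For $|u|=n$ put $\Lambda(uzv)=\epsilon(u)a_{u_n}\cdots a_{u_1}v$. We claim that $\Lambda$ commutes with $x_j^\R$ for $j\le d$. Let $u^k$ be $u$ with its $k$-th letter deleted. Then
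\[
x_j^\R(uzv)=uz(x_j^\R v)+\sum_{k:\,u_k=j}q(j,u_{>k}zv)\,u^kzv .
\]
By (\ref{comm}), $\Lambda$ takes the first term to
\[
x_j^\R\Lambda(uzv)+\epsilon(u)\sum_{k:\,u_k=j}a_{u_n}\cdots a_{u_{k+1}}\Xi_j\,a_{u_{k-1}}\cdots a_{u_1}v .
\]
Now $\epsilon(u)=-q(j,u_{<k})q(j,u_{>k}z)\epsilon(u^k)$ and $q_{jm}\Xi_ja_m=a_m\Xi_j$. So the $k$-th term of the last sum, including the factor $\epsilon(u)$, is $-q(j,u_{>k}zv)\Lambda(u^kzv)$. This proves the claim.

The tensor $a\ot b$ corresponds to $b^\R$ applied to the concatenation $(a(X)\Omega)z$. Since $\Lambda(uz)=0$ unless $u$ is empty, we get $\Lambda(a\ot b)=\tau(a)b$. It remains to take the coefficient of $\Omega$.
\end{proof}

Let $e$ run over an orthonormal basis of $\FF$, each element of which is a combination of the rearrangements of one word, and put
\[
K_i=\sum_eq(z,e)\,W(e)^*\ot W(e).
\]
By (F3) the terms of degree $n$ have total norm at most $C(n+1)^2\rho^n$, so $K_i\in\A\pot\A$. It does not depend on the basis, and thus $K_i^*=K_i$. For polynomials $a,b$ we have
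\begin{equation}\label{kernel}
(\tau\ot\tau)\big(K_i(a\ot b)\big)=\la\Omega,b\,\Xi_za\,\Omega\ra=\tau(X_zbX_za).
\end{equation}

\begin{proposition}\label{potential}
\textup{(a)} There is a self-adjoint entire series $V$ such that $\xi_i=\D_iV$ satisfies
\begin{equation}\label{sd}
\tau(\xi_iP)=(\tau\ot\tau)(\partial_iP)\qquad(P\in\PP,\ 1\le i\le d).
\end{equation}
The series $\xi_i$ are unique.

\textup{(b)} $K_i$ is invertible in $\A\pot\A$, and its inverse is the value at $X$ of an entire tensor $\Theta_i$.

\textup{(c)} Replace $q_{jm}$ by $tq_{jm}$ for $j,m\le d$, keeping $q_{zj}=sq_{ij}$. Then $\xi_i(t)$, $\Theta_i(t,s)$, and $\frac{\partial}{\partial s}\Theta_i(t,s)$ are continuous in $(t,s)\in[0,1]^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{beta}, $(\tau\ot\tau)(uzv)$ vanishes unless $|u|=|v|=n$, and is then bounded by $C^n\rho^{n(n+1)/2}$. We apply the inverse Gram matrix in each degree. By (F2) we obtain an entire tensor $\Theta_i$ with $\la\Theta_i,U\ra=(\tau\ot\tau)(U)$ for all $U\in\PP\ot\PP$. By (\ref{kernel}) the left side is $(\tau\ot\tau)(K_i\Theta_i^*U)$. Lemma \ref{separate} gives $K_i\Theta_i^*=1$, and taking adjoints gives $\Theta_iK_i=1$. This proves (b).

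For (a) take $s=1$. The map $\Delta w=\sum_{w=uiv}uzv$ satisfies $\Delta\Omega=0$ and $\Delta X_j=X_j\Delta+\delta_{ij}X_z$ on $\FF$. So it corresponds to $\partial_i$. Hence $(\tau\ot\tau)(\partial_iW(w))$ obeys a bound of the same kind, and we obtain an entire $\xi_i$ satisfying (\ref{sd}). It is unique because it is determined by its value at $X$, and it is self-adjoint by uniqueness. For a monomial $P$,
\[
\sum_i\tau([x_i,\xi_i]P)=\sum_i\sum_{P=P'x_iP''}\big(\tau(P')\tau(x_iP'')-\tau(P'x_i)\tau(P'')\big)=0,
\]
since the sum telescopes. Thus $x\cdot\xi=\xi\cdot x$, which says that the coefficients of $x\cdot\xi$ are invariant under $\rot$. We get $V$ by dividing the part of degree $n$ of $x\cdot\xi$ by $n$.

For (c), note that in each degree the coefficients are rational in $(t,s)$ without poles on $[0,1]^2$, and that our bounds are uniform. The Gram matrices, the changes of basis, and the numbers in Lemma \ref{beta} are polynomials in $s$ of degree $O(n)$. Differentiating them costs a factor $O(n^2)$ by Markov's inequality, so the differentiated series converges uniformly as well.
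\end{proof}

We shall use the two operators
\begin{align*}
\dv_i(a\ot b)&=a\xi_ib-(1\ot\tau)(\partial_ia)\,b-a\,(\tau\ot1)(\partial_ib),\\
\delta f&=f\cdot\xi-(1\ot\tau+\tau\ot1)(\partial\cdot f).
\end{align*}
Applying (\ref{sd}) to $bPa$ gives
\begin{equation}\label{parts}
\tau\big(P\dv_i(a\ot b)\big)=\sum\tau(bP')\tau(P''a),\qquad \partial_iP=\sum P'\ot P''.
\end{equation}

\section{Chebyshev Polynomials in Several Variables}

Let $E_{u,v}$ be the operator which takes a word $vy$ to $uy$ and kills the words not beginning with $v$. Its degree is $|u|-|v|$. A product of two such operators is another one or zero. So the absolutely convergent sums $\sum c_{u,v}E_{u,v}$ form a Banach algebra $\B$, acting on the $\ell^1$ completion of $\FF$. The coefficients are determined by the action, as one sees by considering a shortest $v$ which occurs. Since $\rho<1$, the operators
\[
l_i=E_{i,\Omega},\qquad a_i=\sum_uq(i,u)E_{u,ui}
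\]
belong to $\B$. Thus we can regard any entire series, evaluated at $X$, as an element of $\B$.

Write $[w]$ for the class of a non-empty word $w$ under rotation. We define contractions $T_+$ and $T_-$ from $\B$ to the $\ell^1$ space on these classes by
\[
T_+(E_{uw,u})=[w],\qquad T_-(E_{u,uw})=[w],
\]
each map being zero on all other $E_{u,v}$.

\begin{lemma}
$T_+$ and $T_-$ vanish on commutators.
\end{lemma}

\begin{proof}
The algebra is generated by the $E_{j,\Omega}$ and the $E_{\Omega,j}$. By the symmetry $E_{u,v}\mapsto E_{v,u}$ it suffices to compare $l_jE_{u,v}=E_{ju,v}$ with $E_{u,v}l_j$. If $v$ is empty the second operator is $E_{uj,\Omega}$, and $[ju]=[uj]$. If $v=jv'$ it is $E_{u,v'}$, and $T_\pm$ ignore a common first letter. In the remaining case it is $0$, and neither of $ju$ and $v$ is a prefix of the other.
\end{proof}

The classes $[w]$ index a basis of $\PP$ modulo constants and commutators, and $T_+(x_w)-[w]$ is a combination of shorter classes. So we can make the following definition.

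\begin{definition}
$\Gamma_w$ is a polynomial of the form $x_w+{}$(terms of lower degree) with $T_+(\Gamma_w)=[w]$ and $\tau(\Gamma_w)=0$. It is unique modulo commutators.
\end{definition}

\begin{example}\label{cheb}
Fix $i$ and write $l,a,q$ for $l_i,a_i,q_{ii}$, so that $al=1+qla$. For $m,n\ge1$,
\[
T_+(l^ma^n)=T_+(al^ma^{n-1})=q^mT_+(l^ma^n)+\frac{1-q^m}{1-q}\,T_+(l^{m-1}a^{n-1}).
\]
Hence $T_+(l^ma^n)=(1-q)^{-1}T_+(l^{m-1}a^{n-1})$. So we may compute $T_+$ on polynomials in $x_i$ by substituting $\zeta$ for $l$ and $(1-q)^{-1}\zeta^{-1}$ for $a$, and reading off the positive powers of $\zeta$. It follows that, up to an additive constant,
\[
\Gamma_{i^b}=2(1-q)^{-b/2}\cos b\theta\quad\text{when}\quad x_i=2(1-q)^{-1/2}\cos\theta .
\]
\end{example}

We pair two classes of the same length $b$ by
\[
\la[v],[w]\ra=\#\{0\le k<b\mid\rot^kv=\bar w\},
\]
and declare classes of different lengths to be orthogonal. This pairing is symmetric, and we extend it bilinearly.

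On $\FF_b$ we define $Z_0u=\big(\sum_jq(j,u)\big)u$ and, for $1\le k<b$,
\[
Z_k(u_1\cdots u_b)=q(u_1,u_{k+1}\cdots u_b)\;u_2\cdots u_k\,u_1\,u_{k+1}\cdots u_b .
\]
These operators have $\ell^1$ norm at most $\rho$. Put
\begin{equation}\label{G}
G_b=\Big(\sum_{k=0}^{b-1}\rot^k\Big)(1-Z_{b-1})^{-1}\cdots(1-Z_1)^{-1}(1-Z_0)^{-1}P_b ,
\end{equation}
and let $G_b(w,u)$ be the coefficient of $w$ in $G_bu$.

\begin{proposition}\label{wind}
If $|v|=|w|=b$, then $\la T_-(a_{v_1}\cdots a_{v_b}),[\bar w]\ra=G_b(w,\bar v)$.
\end{proposition}

\begin{proof}
Let $i_1,\dots,i_b$ be the letters which the product removes, from left to right. Let $y_0,\dots,y_{b-1}$ be the words before and between them. Then $a_{v_1}\cdots a_{v_b}$ is the sum over these data of
\[
\la\bar v,i_1\cdots i_b\ra\prod_{k=0}^{b-1}q(y_k,i_{k+1}\cdots i_b)\;
E_{y_0y_1\cdots y_{b-1},\;y_0i_1y_1\cdots y_{b-1}i_b}.
\]
A term contributes to $T_-$ when the first index is a prefix of the second. This means that there are words $c_k$ of length $k$, with $c_0$ empty, such that $c_{k-1}i_ky_k=y_kc_k$ for $1\le k<b$. The class obtained is $[c_{b-1}i_b]$.

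There is no condition on $y_0$, and summing over it gives $(1-Z_0)^{-1}$. For $k\ge1$ and each $m\ge0$ there is exactly one possible $y_k$ of length $m$, namely the prefix of the periodic word with period $c_{k-1}i_k$. Then $c_k=\rot^m(c_{k-1}i_k)$. Together with the weight of $y_k$, this is the action of $Z_k^m$ on $c_{k-1}i_k\cdots i_b$. Summing over $m$ for each $k$ gives (\ref{G}).
\end{proof}

\section{The Matrix Model}

\begin{definition}
A \emph{chart} at $X$ is a finite set $\p\subset\PP$, closed under $*$, whose span contains $x_1,\dots,x_d$, and such that $\|p(X)\|<1$ for all $p\in\p$. A \emph{neighbourhood} $U$ of $X$ is given by a chart $\p$ and a number $\varepsilon>0$. For each $N$ it defines the set $U_N$ of $d$-tuples $Y$ of Hermitian $N\times N$ matrices with
\[
\|p(Y)\|<1\quad\text{and}\quad|\tr p(Y)-\tau(p)|<\varepsilon\qquad(p\in\p).
\]
Here $\tr=N^{-1}\Tr$. We write $U\subset U'$ if $U_N\subset U'_N$ for all $N$.
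\end{definition}

\begin{theorem}\label{mt}
Suppose that $\sum_j|q_{ij}|<1$ for every $i$. There is a neighbourhood $U^0$ of $X$ with the following property. If $U\subset U^0$ is a neighbourhood of $X$, then $U_N$ is non-empty for large $N$, and the random tuple $X^{(N)}$ with density proportional to $1_{U_N}\exp(-N\Tr V)$ satisfies:

\textup{(a)} For every $P\in\PP$ we have $\tr P(X^{(N)})\to\tau(P)$ and $\|P(X^{(N)})\|\to\|P(X)\|$ in probability.

\textup{(b)} The variables $\Tr P(X^{(N)})-N\tau(P)$, $P\in\PP$, converge jointly in distribution and in moments to a centred Gaussian family.

\textup{(c)} With the covariance taken bilinear,
\[
\lim_N\Cov\big(\Tr\Gamma_v(X^{(N)}),\Tr\Gamma_w(X^{(N)})\big)=
\begin{cases}G_b(w,\bar v)&\text{if }|v|=|w|=b,\\0&\text{if }|v|\ne|w|.\end{cases}
\]
\end{theorem}

Part (c) determines the covariance completely, because the $\Gamma_w$ span $\PP$ modulo constants and commutators. In particular the limit does not depend on $U$.

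\section{The Loop Equation}\label{sloop}

Our candidate for the covariance is
\[
\kappa(P,Q)=\la T_-(P),T_+(\bar Q)\ra ,
\]
where $P$ is entire and $Q$ is a polynomial. It is continuous in $P$. Its properties come from an analogue for words of the trace formula of Helton and Howe \cite{hh}. Let $\Tr_{\le n}$ denote the sum of the diagonal entries over the words of length at most $n$.

\begin{lemma}\label{glue}
Let $A$ and $B$ be operators on $\FF$ whose homogeneous components lie in $\B$, and suppose that $B$ has only finitely many. Then
\[
\lim_n\Tr_{\le n}[A,JBJ]=\la T_-A,T_+B\ra-\la T_+A,T_-B\ra ,
\]
where $T_\pm$ are applied to each component.
\end{lemma}

\begin{proof}
We may suppose that $A$ has degree $-b$ and $B$ has degree $b$, as other pairs of components contribute nothing. For $b=0$ both sides vanish. Conjugation by $J$ reduces the case $b<0$ to the case $b>0$. The trace of $JBJA$ on $\FF_m$ equals that of $AJBJ$ on $\FF_{m-b}$, so
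\[
\Tr_{\le n}[A,JBJ]=\sum_{n-b<m\le n}\Tr_{\FF_m}(AJBJ).
\]

Let first $A=E_{u,v}$, and let $JBJ$ replace a suffix $v'$ by $u'$. The trace on $\FF_m$ counts the words $y_1v'$ of length $m$ fixed by $AJBJ$. If $|y_1|\le|v|$, then $y_1$ must be a prefix of $v$, so there is at most one. Otherwise $y_1=vy$ with $vyv'=uyu'$. This requires $v=uw$, $u'=w'v'$, and $wy=yw'$. The last equation has exactly one solution $y$ of length $k$ if $w'=\rot^kw$, and none otherwise. Summing over $b$ consecutive values of $k$ gives $\la[w],[\bar w']\ra=\la T_-A,T_+B\ra$.

In all cases the trace on $\FF_m$ is $0$ or $1$. The general case therefore follows by dominated convergence.
\end{proof}

\begin{proposition}\label{loop}
\textup{(a)} $\kappa(\Gamma_v,\Gamma_w)=0$ if $|w|<|v|$, and $\kappa(\Gamma_v,\Gamma_w)=G_b(w,\bar v)$ if $|w|=|v|=b$.

\textup{(b)} For every $Q\in\PP$ there is a constant $C_Q$ such that
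\[
|\kappa(P,Q)|\le C_Q\sum_i\|\D_iP(X)\|\quad\text{for all }P.
\]

\textup{(c)} For all $f\in\PP^d$ and $Q\in\PP$,
\begin{equation}\label{loopeq}
\kappa(\delta f,Q)=\tau(f\cdot\D Q).
\end{equation}
\end{proposition}

\begin{proof}
(a) Left and right multiplications commute, so Lemma \ref{glue} gives $\kappa(P,Q)=\kappa(\bar Q,\bar P)$ for polynomials. Also $\kappa(P,\bar\Gamma_w)=\la T_-P,[w]\ra$ vanishes when $\deg P<|w|$. Together these show that $\kappa(\Gamma_v,Q)=0$ when $\deg Q<|v|$. If $|w|=|v|=b$ we may therefore replace $\Gamma_w$ by $\bar\Gamma_{\bar w}$. The component of degree $-b$ of $\Gamma_v(X)$ is $a_{v_1}\cdots a_{v_b}$, and Proposition \ref{wind} applies.

(b) It suffices to show that for $Q=\bar\Gamma_w$ we have
\begin{equation}\label{marked}
|w|\,\kappa(P,Q)=\sum_i\Tr\big(\Xi_i\,\D_iP(X)\,(\D_iQ)^\R\big),
\end{equation}
and it suffices to do so for $P=\Gamma_v$. Let $L$ multiply each word by its length. We apply Lemma \ref{glue} to $A=[L,P(X)]$ and $B=\Gamma_w(X)$. Its right side is
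\[
-|w|\kappa(\Gamma_v,\bar\Gamma_w)-|v|\kappa(\Gamma_w,\bar\Gamma_v)=-2|w|\kappa(P,Q),
\]
because the two values of $\kappa$ are equal, and vanish unless $|v|=|w|$. On the other hand $[L,X_i]=l_i-a_i$, so (\ref{comm}) gives
\[
[A,Q^\R]=-2\sum_i\sum P'(X)\,(Q'')^\R\,\Xi_i\,(Q')^\R\,P''(X),
\]
where the inner sum runs over the terms of $\partial_iP$ and $\partial_iQ$. This operator is of trace class, and its trace is $-2$ times the right side of (\ref{marked}).

(c) We may suppose that $f$ has a single non-zero component $f_i=P$. Define an operator on $\FF=\PP$ by
\[
\Psi(P)y=\sum\tau(Py')\,y'',\qquad\partial_iy=\sum y'\ot y''.
\]
All its components have negative degree. The Leibniz rule gives $\Psi(P)X_j=\delta_{ij}\tau(P)+\Psi(Px_j)$. Since $\Psi(P)\Omega=0$, we get
\[
\Psi(P)=\sum_j\Psi(P)l_jE_{\Omega,j}
=\tau(P)E_{\Omega,i}+\sum_j\big(\Psi(Px_j)-\Psi(P)a_j\big)E_{\Omega,j}.
\]
By induction on $m$, the component of degree $-m$ of $\Psi(P)$ lies in $\B$ for every $P$.

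Put $D=\Psi(1)$. Then $D(Py)=(\tau\ot1)(\partial_iP)\,y+\Psi(P)y$, and so
\[
(\delta f)\,y=\dv_i(P\ot y)+[P(X),D]\,y+\Psi(P)y .
\]
If $y\in\FF_n$, then by (\ref{parts}) the vector $\dv_i(P\ot y)$ is orthogonal to all polynomials of degree at most $n$. Thus the first term contributes only components of positive degree. Note that an entire series has the same matrix on words whether it is summed in $\A$ or in $\B$. Each component of the second term is a finite sum of commutators in $\B$. Hence $T_-(\delta f)=T_-\Psi(P)$. As $T_+\Psi(P)=0$, Lemma \ref{glue} gives
\[
\kappa(\delta f,Q)=\lim_n\Tr_{\le n}[\Psi(P),Q^\R].
\]
This commutator is the finite rank operator $y\mapsto\sum\tau(PyQ')Q''$, where $\partial_iQ=\sum Q'\ot Q''$. Its trace is $\sum\tau(PQ''Q')=\tau(P\D_iQ)$.
\end{proof}

\section{Analytic Transport}\label{stransport}

For $t\in[0,1]$ let $X^t$ be the family with parameters $tq_{ij}$, and let $\tau_t$ be its distribution. Thus $S=X^0$ is a free semicircular family; we write $\sigma=\tau_0$. We shall transport $S$ to $X^t$ along a flow, as is done for convex potentials in \cite{dgs}. For small parameters a transport by power series was found in \cite{gs,nz}. We use instead power series in the polynomials of a chart.

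Let $\p$ be a chart at one of the families $X=X^t$. For $P\in\PP$ let $\|P\|_\p$ be the infimum of $\sum|c_\alpha|$ over all ways of writing $P=\sum c_\alpha p_\alpha$, where the $p_\alpha$ are products, possibly empty, of elements of $\p$. The completion $\A_\p$ is a Banach $*$-algebra. Its elements can be evaluated, contractively, at any tuple $Y$ in a unital Banach algebra with $\max_p\|p(Y)\|\le1$. They are holomorphic in $Y$ where this maximum is less than $1$.

A chart $\p'$ \emph{refines} $\p$ if $\|p\|_{\p'}\le1$ for all $p\in\p$. A \emph{germ} at $X$ is an element of the direct limit of the $\A_\p$ under refinement. Tensor germs are defined in the same way from $\A_\p\pot\A_\p$. Entire series define elements of every $\A_\p$.

\begin{lemma}\label{germs}
\textup{(a)} If $r<1$ and $\p/r$ is a chart, then $\partial_i$ is bounded from $\A_\p$ to $\A_{\p/r}\pot\A_{\p/r}$, and $\D_i$ is bounded from $\A_\p$ to $\A_{\p/r}$.

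\textup{(b)} The infimum of the norms of a germ $g$ over all charts is $\|g(X)\|$. For a tensor germ it is the norm of the value in $\A\pot\A$.

\textup{(c)} Let $F$ be a $d$-tuple of self-adjoint germs at $X^s$ such that $F(X^s)$ has distribution $\tau_t$. For each chart $\p$ at $X^t$ there is a chart $\p'$ at $X^s$ such that $g\mapsto g\circ F$ is a contraction from $\A_\p$ to $\A_{\p'}$. For each neighbourhood $U$ of $X^t$ there is a neighbourhood $U'$ of $X^s$ with $F(U'_N)\subset U_N$ for all $N$.
\end{lemma}

\begin{proof}
For (a), the derivative of a product of $n$ elements of $\p$ has norm at most $Cnr^{n-1}$.

For (b), approximate $g$ within $\varepsilon$ by a polynomial $P$, and adjoin $P/(\|P(X)\|+\varepsilon)$ and its adjoint to the chart. For a tensor, approximate it by an element of $\PP\ot\PP$, write this as a finite sum $\sum a_m\ot b_m$ of polynomial tensors which nearly attains its norm in $\A\pot\A$, and treat each $a_m$ and $b_m$ in the same way.

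For (c), faithfulness of the traces gives $\|p(F(X^s))\|=\|p(X^t)\|<1$ for $p\in\p$. By (b) there is a chart $\p'$ with $\|p\circ F\|_{\p'}<1$ for all these $p$. This gives the first assertion and the norm conditions in the second. For the conditions on traces, approximate each $p\circ F$ by a polynomial in $\A_{\p'}$, and adjoin a small multiple of that polynomial and of its adjoint to $\p'$.
\end{proof}

\begin{proposition}\label{transport}
There are a chart $\p$ at $S$ and continuous self-adjoint paths $F_t\in\A_\p^d$ and $k_t\in\A_\p\pot\A_\p$, $0\le t\le1$, with the following properties.

\textup{(a)} $F_t(S)$ has distribution $\tau_t$, and $F_t$ has a two-sided inverse $F_t^{-1}$ under composition, which is a tuple of self-adjoint germs at $X^t$.

\textup{(b)} $k_0=0$, and for Hermitian matrices $Y$ with $\max_p\|p(Y)\|<1$ the Jacobian determinant of $F_t$ at $Y$ is $\exp\big((\Tr\ot\Tr)k_t(Y)\big)$.
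\end{proposition}

\begin{proof}
Fix $t_0\in[0,1]$. For $P$ of degree $n$, (F3) gives
\[
\|P(X^t)\|^{2m}\le C(2mn+1)^2\,\tau_t\big((P^*P)^{2m}\big)^{1/2}.
\]
Letting $t\to t_0$ and then $m\to\infty$, we see that $\|P(X^t)\|$ is upper semicontinuous in $t$. So a chart at $X^{t_0}$ is a chart at $X^t$ for all nearby $t$. On its algebra the $\tau_t$ are contractive and pointwise continuous in $t$.

We first construct a vector field. By Proposition \ref{potential}\,(b), $\Theta_i(t_0,t_0)$ has a polynomial approximate inverse at $X^{t_0}$. By Lemma \ref{germs}\,(b) it is then invertible in $\A_\p\pot\A_\p$ for some chart $\p$. For $(t,s)$ near $(t_0,t_0)$ let $K_i(t,s)$ be the inverse of $\Theta_i(t,s)$ in this algebra. Its value at $X^t$ is the kernel in (\ref{kernel}).

Let $P$ be a monomial, and form $\dv_i$ with respect to $\tau_t$. By (\ref{parts}) and (\ref{kernel}),
\[
\sum_i\tau_t\big(\D_iP\;\dv_iK_i(t,s)\big)
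\]
is the sum over the chord diagrams of $P$ with one marked end of a chord, where the crossings on the marked chord carry $s$ in place of $t$. Each crossing lies on two chords, and each chord has two ends. So the derivative in $s$ at $s=t$ is $4\frac d{dt}\tau_t(P)$. Let $f_{t,i}$ be the self-adjoint part of $\frac14\dv_i\frac{\partial K_i}{\partial s}(t,t)$. Since $\frac d{dt}\tau_t$ is Hermitian, we obtain
\begin{equation}\label{continuity}
\frac d{dt}\tau_t(P)=\tau_t(f_t\cdot\D P).
\end{equation}
After refining $\p$, the path $f_t\in\A_\p^d$ is continuous near $t_0$, by Proposition \ref{potential}\,(c) and Lemma \ref{germs}\,(a).

Next we integrate. Choose $r<1$ such that $\p/r^2$ is a chart at $X^t$ for $t$ near $t_0$. The map $Y\mapsto f_t(Y)$ is bounded and holomorphic on a ball about $x$ in $\A_{\p/r}^d$. So for $s,t$ in a small interval about $t_0$ there is a unique solution $\Phi_{t,s}\in\A_{\p/r}^d$ of
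\[
\frac{\partial}{\partial t}\Phi_{t,s}=f_t\circ\Phi_{t,s},\qquad\Phi_{s,s}=x .
\]
By shrinking the interval we can keep it as close to $x$ as we wish. Uniqueness shows that it is self-adjoint, and that $\Phi_{t,s}\circ\Phi_{s,s'}=\Phi_{t,s'}$ in $\A_{\p/r^2}^d$. It follows that $g_s=P\circ\Phi_{t,s}$ satisfies $\frac d{ds}g_s=-\sum_i\partial_ig_s\#f_{s,i}$ in $\A_{\p/r^2}$. Equation (\ref{continuity}), in integrated form, extends by continuity to all elements of $\A_{\p/r}$. Hence $\frac d{ds}\tau_s(g_s)=0$. This says that $\Phi_{t,s}(X^s)$ has distribution $\tau_t$. The inverse of $\Phi_{t,s}$ is $\Phi_{s,t}$.

By compactness there is a partition of $[0,1]$ in which each piece $[t_j,t_{j+1}]$ lies in one such interval. Start with $F_0=x$ and $k_0=0$, and on $[t_j,t_{j+1}]$ put
\[
F_t=\Phi_{t,t_j}\circ F_{t_j},\qquad k_t=k_{t_j}+\int_{t_j}^t(\partial\cdot f_s)\circ F_s\,ds .
\]
By Lemma \ref{germs}\,(c) these paths are continuous in a single chart at $S$. The divergence of the vector field $Y\mapsto f_s(Y)$ on Hermitian matrices is $(\Tr\ot\Tr)(\partial\cdot f_s)(Y)$, so (b) is Liouville's formula. As this divergence is real, we may replace $k_t$ by its self-adjoint part.
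\end{proof}

We also need to know that a germ whose cyclic gradient vanishes at $S$ has a constant trace on nearby matrices.

\begin{lemma}\label{identity}
Let $h$ be a germ at $S$ with $\D_ih(S)=0$ for all $i$. Then there is a neighbourhood $U$ of $S$ such that $\tr h(Y)=\sigma(h)$ for all $N$ and all $Y\in U_N$.
\end{lemma}

\begin{proof}
Let $g$ be a germ with $g(S)=0$. By (\ref{parts}), for each polynomial $b$ the germ $(\sigma(b\,\cdot)\ot1)(\partial_jg)$ vanishes at $S$ as well. Iterating this and using Lemma \ref{separate}, we see that all the higher difference quotients of $g$ vanish at $S$. These give the Taylor coefficients of $g$. So in any $C^*$-algebra containing $S$, the germ $g$ vanishes on a norm neighbourhood of $S$.

Now let $h\in\A_\p$. Given matrices $Y$, let $S'$ be a semicircular family free from $Y$, in the reduced free product with trace $\varphi$. Put $Y_\theta=\cos\theta\,Y+\sin\theta\,S'$. By a theorem of Skoufranis \cite{s}, if $Y^{(n)}$ converges strongly to $S$, that is, in the traces and norms of all polynomials, then $(Y^{(n)},S')$ converges strongly to the free pair $(S,S')$. Moreover $\cos\theta\,S+\sin\theta\,S'$ has the distribution of $S$. Hence there is a neighbourhood $U$ such that $\max_p\|p(Y_\theta)\|<1$ for all $Y\in U_N$ and $0\le\theta\le\pi/2$. Indeed, otherwise we could find a strongly convergent sequence of counterexamples along which $\theta$ converges.

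For such $Y$ the function $\varphi(h(Y_\theta))$ is real analytic on $[0,\pi/2]$. By the first paragraph, applied to $g=\D_ih$, its derivative vanishes near $\pi/2$. So it is constant.
\end{proof}

\section{Gaussian Matrices}\label{sgauss}

In this section $Y$ has the law $\gamma_N$ with density proportional to $\exp(-\frac N2\Tr(Y\cdot Y))$. We put $\nu(a)=\Tr a(Y)-N\sigma(a)$, and we write $\delta^0$ for the operator $\delta$ at $t=0$, where $\xi=x$.

We recall that $\|P(Y)\|\to\|P(S)\|$ in probability for every polynomial \cite{ht}. Also, the $\nu(P)$ converge jointly in moments to a centred Gaussian family \cite{cd,ms}. In particular $\gamma_N(U_N)\to1$ for every neighbourhood $U$ of $S$. The limiting covariance makes the self-adjoint polynomials into a real Hilbert space $\HH$, after separation and completion. Let $\iota$ be the canonical map into $\HH$. We extend $\iota$ linearly and the inner product bilinearly. For $g\in\PP^d$ we have
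\begin{equation}\label{score}
\Tr(g\cdot Y)-\tfrac1N(\Tr\ot\Tr)(\partial\cdot g)=\nu(\delta^0g)-\tfrac1N(\nu\ot\nu)(\partial\cdot g).
\end{equation}
Gaussian integration by parts therefore gives
\begin{equation}\label{freeloop}
\la\iota\delta^0g,\iota P\ra=\sigma(g\cdot\D P).
\end{equation}
By induction on the degree, every polynomial of degree $m$ is, modulo constants and commutators, of the form $\delta^0g$ with $\deg g<m$.

The next lemma extends $\nu$ to germs. Its estimate of the mean uses the polynomial method of Chen, Garza-Vargas, Tropp, and van Handel \cite{cgtv}.

\begin{lemma}\label{subgauss}
Let $\p$ be a chart at $S$, let $M(Y)=\max_p\|p(Y)\|$, and let $M(S)<r<1$. There is $c>0$ such that
\[
\E\big(1_{\{M\le r\}}\exp(c|\nu(a)|^2)\big)\le2
\]
for all $N$ and all $a$ with $\|a\|_\p\le1$.
\end{lemma}

\begin{proof}
By convexity we may suppose that $a$ is a product of $n\ge1$ elements of $\p$. All constants below are independent of $a$, $n$, and $N$. Let $m$ be the largest degree in $\p$, and let $M(S)<r_0<r$.

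For large $N$ the set $\{M\le r_0\}$ has probability at least $1/2$. By Gaussian concentration, the Hilbert--Schmidt distance $D$ to this set satisfies $\gamma_N(D>u)\le e^{-Nu^2/2}$. Also $M\le r_0+C(D+D^m)$. So on $\{M>r\}$ the distance $D$ is bounded below and $M\le e^{CD^2}$. Consequently there is a constant $B\ge4m^2$ such that
\begin{equation}\label{tail}
N\,\E\big(M^n1_{\{M>r\}}\big)\le r^n\qquad\text{for }N\ge N_0:=\lceil Bn^2\rceil .
\end{equation}

By telescoping the product, $\Tr a$ is Lipschitz on $\{M\le r\}$ with constant $Cnr^{n-1}\sqrt N\le C\sqrt N$. Extend it to a function $\phi$ on all tuples, with a Lipschitz constant of the same order and $|\phi|\le2Nr^n$. By Gaussian concentration, $\phi-\E\phi$ is uniformly subgaussian. It remains to bound $|\E\phi-N\sigma(a)|$. For $N<N_0$ this is at most $3N_0r^n\le C$.

For $N\ge N_0$, (\ref{tail}) gives $|\E\phi-\E\Tr a|\le3r^n$ and $|\E\tr a|\le2r^n$. By Wick's formula $\E\tr a=\pi(1/N)$, where $\pi$ is a polynomial of degree at most $mn$ with $\pi(0)=\sigma(a)$. On $[0,1/N_0]$, Markov's inequality gives
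\[
\sup|\pi'|\le2(mn)^2N_0\sup|\pi| .
\]
Each point of this interval is within $N_0^{-2}$ of some $1/N$ with $N\ge N_0$. Therefore $\sup|\pi|\le2r^n+\frac12\sup|\pi|$. Hence $N|\pi(1/N)-\pi(0)|\le Cn^4r^n\le C$.
\end{proof}

It follows that $\iota$ is bounded on every $\A_\p$. The central limit theorem and (\ref{freeloop}) therefore extend to germs, which are evaluated on an event whose probability tends to $1$.

A self-adjoint tensor germ can be written as an absolutely convergent sum $k=\sum a_m\ot b_m$ with self-adjoint factors. We associate with it the symmetric trace class operator
\[
A_ky=\sum_m\big(\la\iota a_m,y\ra\,\iota b_m+\la\iota b_m,y\ra\,\iota a_m\big)
\]
on $\HH$, which depends continuously on $k\in\A_\p\pot\A_\p$. By Lemma \ref{subgauss} and polynomial approximation, $(\nu\ot\nu)(k)$ and the $\nu(a)$ converge jointly in distribution to $\frac12\la A_k\mathcal G,\mathcal G\ra$ and $\mathcal G(\iota a)$. Here $\mathcal G$ is the standard Gaussian process on $\HH$.

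\begin{lemma}\label{integrable}
Suppose that all eigenvalues of $A_k$ are less than $1$. Then there are $\eta>0$ and a neighbourhood $U$ of $S$ such that
\[
\sup_N\E\big(1_{U_N}\exp((1+\eta)(\nu\ot\nu)(k))\big)<\infty .
\]
\end{lemma}

\begin{proof}
Choose $\eta$ so that $(1+2\eta)k$ still satisfies the hypothesis. Write $k$ as a polynomial tensor plus a remainder. By Lemma \ref{subgauss} and convexity, any prescribed exponential moment of the remainder is bounded once its norm is small enough. By H\"older's inequality it is thus enough to treat a polynomial $k$, with $\eta=0$. For this we use a small change of variables in the manner of \cite{j}.

Let the factors of $k$ have degree at most $m$. By (\ref{freeloop}), $\iota P=0$ implies $\D P=0$, so $\iota$ is injective on $\PP$ modulo constants and commutators. Hence there are self-adjoint $g^1,\dots,g^\ell\in\PP^d$, of degree less than $m$, such that the $\delta^0g^j$ form an orthonormal basis of the polynomials of degree at most $m$ in this quotient. Let $\mathbf n\in\mathbb R^\ell$ have the components $\nu(\delta^0g^j)$. The hypothesis gives $(\nu\ot\nu)(k)\le\frac\theta2|\mathbf n|^2$ for some $0<\theta<1$.

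Choose $U$ so that on $U_N$ we have $\|Y_i\|<3$, and $|\tr Y_w-\sigma(x_w)|<\varepsilon$ for $|w|\le2m$. There $|\mathbf n|\le C_1\varepsilon N$. For $|\lambda|\le C_1\varepsilon N$ put $g=\sum\lambda_jg^j$, and let $g'$ be the derivative of $Y\mapsto g(Y)$, acting on the Hilbert--Schmidt space of dimension $dN^2$. On the convex set $\{\max\|Y_i\|<3\}$ we have $\|g'\|\le C|\lambda|$. So for small $\varepsilon$ the map $Y\mapsto Y-g(Y)/N$ is injective there. The image of $U_N$ has probability at most $1$, that is,
\[
\E\Big(1_{U_N}\exp\big(\Tr(g\cdot Y)-\tfrac12\tr(g\cdot g)\big)\det(1-g'/N)\Big)\le1 .
\]
Expanding the logarithm, we have
\[
\log\det(1-g'/N)=-\tfrac1N(\Tr\ot\Tr)(\partial\cdot g)-\tfrac1{2N^2}\Tr(g'^2)+O(\varepsilon|\lambda|^2).
\]

The expression $\tr(g\cdot g)+N^{-2}\Tr(g'^2)$ is a quadratic form in $\lambda$. Its coefficients are polynomials in the $\tr Y_w$ with $|w|\le2m$. By Gaussian integration by parts its expectation is the second moment of (\ref{score}), which tends to $|\lambda|^2$. So on $U_N$ it equals $(1+O(\varepsilon))|\lambda|^2$. The last term of (\ref{score}) is $O(\varepsilon|\lambda||\mathbf n|)$ on $U_N$. Altogether,
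\[
\E\Big(1_{U_N}\exp\big(\lambda\cdot\mathbf n-\tfrac12|\lambda|^2-C\varepsilon|\lambda|(|\lambda|+|\mathbf n|)\big)\Big)\le1 ,
\]
with $C$ independent of $\varepsilon$. Hence
\[
\gamma_N\big(U_N\cap\{|\mathbf n-\lambda|_\infty\le1\}\big)
\le\exp\big(-(\tfrac12-C\varepsilon)|\lambda|^2+C|\lambda|+C\big).
\]
These events, for $\lambda\in\mathbb Z^\ell$ with $|\lambda|\le C_1\varepsilon N$, cover $U_N$. Choosing $C\varepsilon<(1-\theta)/2$ and summing over $\lambda$ completes the proof.
\end{proof}

\section{The Proof of Theorem \ref{mt}}\label{sproof}

Fix $t\in[0,1]$. We write $F=F_t$, $k=k_t$, and $A_t=A_{k_t}$, and we let $V$, $\tau$, $\delta$, and $\kappa$ refer to the parameters $tq_{ij}$. By Proposition \ref{loop}\,(b) and Lemma \ref{germs}\,(a), $\kappa(\cdot,Q)$ extends continuously to germs at $X^t$. Both the bound in that proposition and (\ref{loopeq}) remain valid for germs.

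\begin{proposition}\label{pullback}
\textup{(a)} On a neighbourhood of $S$, the pull-back under $F$ of the measure $\exp(-N\Tr V(X))\,dX$ is a constant multiple of $\exp((\nu\ot\nu)(k))\,d\gamma_N$.

\textup{(b)} For each $Q\in\PP$ there is $y$ in the complexification of $\HH$ such that $(1-A_t)y=\iota(Q\circ F)$, and $\kappa(P,Q)=\la\iota(P\circ F),y\ra$ for all $P\in\PP$.
\end{proposition}

\begin{proof}
Put $h=V\circ F-(\sigma\ot1+1\ot\sigma)(k)$. By Proposition \ref{transport} the pull-back has a density proportional to $\exp(-N\Tr h+(\nu\ot\nu)(k))$.

Let $g\in\PP^d$ be self-adjoint. Let $f$ be its push-forward as a vector field, that is, the tuple of germs at $X^t$ with $f_i\circ F=\sum_j\partial_jF_i\#g_j$. The divergence of $f$ with respect to $\exp(-N\Tr V)\,dX$ is $(\Tr\ot\Tr)(\partial\cdot f)-N\Tr(f\cdot\xi)$. At $X=F(Y)$ it equals the divergence of $g$ with respect to the pull-back. Using (\ref{sd}) and $\Tr a(F(Y))=N\tau(a)+\nu(a\circ F)$, we obtain on a neighbourhood of $S$ the identity
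\begin{multline}\label{divs}
N\nu\big((\delta f)\circ F\big)-(\nu\ot\nu)\big((\partial\cdot f)\circ F\big)\\
=N\Tr(g\cdot\D h)-(\Tr\ot\Tr)(\partial\cdot g)-(\nu_g\ot\nu+\nu\ot\nu_g)(k),
\end{multline}
where $\nu_g(a)=\Tr(g\cdot\D a)$. Now let $Y$ have the law $\gamma_N$. By Lemma \ref{subgauss}, all values of $\nu$ and $\nu\ot\nu$ which occur are bounded in probability.

Dividing (\ref{divs}) by $N^2$ and letting $N\to\infty$ gives
\[
\sigma(g\cdot\D h)=(\sigma\ot\sigma)(\partial\cdot g)=\sigma(g\cdot x).
\]
So the cyclic gradient of $h-\frac12x\cdot x$ vanishes at $S$, and (a) follows from Lemma \ref{identity}.

We may now replace $\D h$ by $x$ in (\ref{divs}). Put $\sigma_g(a)=\sigma(g\cdot\D a)$ and
\[
b=(\delta f)\circ F-\delta^0g+(\sigma_g\ot1+1\ot\sigma_g)(k).
\]
Dividing (\ref{divs}) by $N$ and using (\ref{score}), we find that $\nu(b)\to0$ in probability. Thus $\iota b=0$, and $\D b(S)=0$ by (\ref{freeloop}).

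For a germ $a$ at $S$ let $c(a)=\kappa(a\circ F^{-1},Q)$. This functional is bounded on every $\A_\p$. By the chain rule and Proposition \ref{loop}\,(b), it vanishes whenever $\D a(S)=0$. In particular $c(b)=0$. By the loop equation (\ref{loopeq}),
\[
c\big((\delta f)\circ F\big)=\tau(f\cdot\D Q)=\sigma_g(Q\circ F).
\]
Put $k_c=(c\ot1+1\ot c)(k)$ and $y=\iota(Q\circ F+k_c)$. The equation $c(b)=0$ becomes
\[
c(\delta^0g)=\sigma_g(Q\circ F+k_c)=\la\iota\delta^0g,y\ra .
\]
Both $c$ and $\iota$ vanish on constants and commutators. Hence $c(a)=\la\iota a,y\ra$ for all polynomials, and by continuity for all germs. In particular $\iota k_c=A_ty$, so $(1-A_t)y=\iota(Q\circ F)$. Taking $a=P\circ F$ completes (b).
\end{proof}

\begin{proposition}\label{stable}
For every $t\in[0,1]$, all eigenvalues of $A_t$ are less than $1$.
\end{proposition}

\begin{proof}
A polynomial $P$ equals $(P\circ F^{-1})\circ F$ as a germ, and $P\circ F^{-1}$ is a limit of polynomials in some chart. So the vectors $\iota(Q\circ F)$, $Q\in\PP$, are dense. By Proposition \ref{pullback}\,(b) the symmetric operator $1-A_t$ has dense range, and $1$ is not an eigenvalue of $A_t$. The $A_t$ are compact and continuous in $t$, and $A_0=0$. So the top of the spectrum is continuous, starts at $0$, and never equals $1$.
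\end{proof}

\noindent{\bf Proof of Theorem \ref{mt}.}
Take $t=1$, and let $\p$ be the chart of Proposition \ref{transport}. By Proposition \ref{stable}, Lemma \ref{integrable} applies to $k$. Choose a neighbourhood $U'$ of $S$ on which that lemma and Proposition \ref{pullback}\,(a) hold, on which $F^{-1}\circ F$ is the identity, and which lies in a set $\{M\le r\}$ as in Lemma \ref{subgauss}. By Lemma \ref{germs}\,(c) there is a neighbourhood $U^0$ of $X$ which $F^{-1}$ maps into $U'$ and on which $F\circ F^{-1}$ is the identity.

Let $U\subset U^0$. Then $F$ is a diffeomorphism from the open set
\[
O_N=\{Y\in U'_N\mid F(Y)\in U_N\}
\]
onto $U_N$. By Lemma \ref{germs}\,(c) the sets $O_N$ contain a neighbourhood of $S$. So $\gamma_N(O_N)\to1$, and $U_N$ is non-empty for large $N$. The tuple $X^{(N)}$ has the law of $F(Y)$, where $Y$ has density $w_N/\E w_N$ with respect to $\gamma_N$, and
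\[
w_N=1_{O_N}\exp\big((\nu\ot\nu)(k)\big).
\]
The $w_N$ are bounded in $L^{1+\eta}$ and converge in distribution to $\exp(\frac12\la A_1\mathcal G,\mathcal G\ra)$. Hence $\E w_N\to\det(1-A_1)^{-1/2}>0$.

By H\"older's inequality, events whose $\gamma_N$-probability tends to $0$ keep this property after reweighting. By Lemma \ref{germs}\,(c), $X^{(N)}$ therefore lies in any given neighbourhood of $X$ with probability tending to $1$. This gives the convergence of the traces and the upper bounds for the norms. The lower bounds follow from the convergence of the traces, since $\tau$ is faithful. This proves (a).

We have $\Tr P(F(Y))-N\tau(P)=\nu(P\circ F)$. These variables converge jointly with $w_N$, and by Lemma \ref{subgauss} their moments on $O_N$ are bounded. So after reweighting they converge, in distribution and in moments, to the $\mathcal G(\iota(P\circ F))$ under the normalized weight $\exp(\frac12\la A_1\mathcal G,\mathcal G\ra)$. Diagonalizing $A_1$ shows that this is a centred Gaussian family with covariance
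\[
\la\iota(P\circ F),(1-A_1)^{-1}\iota(Q\circ F)\ra=\kappa(P,Q),
\]
where we used Proposition \ref{pullback}\,(b). This proves (b). It also shows that $\kappa$ is symmetric, so (c) follows from Proposition \ref{loop}\,(a). \qed

\section{The Case of Two Matrices}\label{stwo}

We return to the model of \cite{jkms}.

\begin{corollary}\label{two}
Let $d=2$, $q_{11}=q$, and $q_{12}=\tilde q$, with $|q|+|\tilde q|<1$ and $|\tilde q|+|q_{22}|<1$. For a polynomial $\phi$ in one variable write
\[
\phi\Big(\frac{2\cos\theta}{\sqrt{1-q}}\Big)=\phi_0+2\sum_{b\ge1}\phi_b\cos b\theta .
\]
Then, for the matrices of Theorem \ref{mt},
\[
\lim_N\Cov\big(\Tr\phi(X_1^{(N)}),\Tr\psi(X_1^{(N)})\big)
=\sum_{b\ge1}b\,\phi_b\psi_b\,\frac{1-q^b}{1-q^b-\tilde q^{\,b}} .
\]
\end{corollary}

\begin{proof}
The word $1^b$ is an eigenvector of every factor of (\ref{G}). The eigenvalue of $P_b$ is $\prod_{k=1}^b(1-q^k)/(1-q)$. That of $Z_k$ is $q^{b-k}$ for $k\ge1$, and that of $Z_0$ is $q^b+\tilde q^{\,b}$. Thus
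\[
G_b(1^b,1^b)=\frac{b}{(1-q)^b}\cdot\frac{1-q^b}{1-q^b-\tilde q^{\,b}},
\]
and the claim follows from Example \ref{cheb}.
\end{proof}

For $\tilde q=q^\Delta$ this is (\ref{conj}). By Lemma \ref{subgauss} and polynomial approximation, Theorem \ref{mt}\,(b) and the corollary also hold for entire test functions, such as the partition functions $\Tr\exp(-\beta X_1)$.

\begin{remark}\label{formal}
In \cite{jkms} the cylinder amplitude is a sum of 't~Hooft diagrams, and it is also used beyond the threshold. Our formula gives this sum to all orders in the crossing weights. Indeed, replace $q_{ij}$ by $tq_{ij}$. By Lemma \ref{beta} the Wick component of degree $2n+1$ of $\xi_i$ is $O(t^{n(n+1)/2})$. So $\xi_i=x_i+O(t)$ is a formal series in $t$ with polynomial coefficients. The formal disc and cylinder amplitudes satisfy (\ref{sd}) and (\ref{loopeq}). Each of these equations has only one formal tracial solution with the prescribed value at $1$, because the lowest order term of a difference of two solutions would vanish on constants, commutators, and all $\delta^0g$. By Proposition \ref{loop}\,(c), the formal cylinder amplitude is therefore the Taylor series in $t$ of $\kappa$. Its coefficients are polynomials in the $q_{ij}$, so this identity holds for all values of the parameters.
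\end{remark}

\end{document}
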